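\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Lower Bounds on the Information Content of Fractional Occupation Probabilities in Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds are proved for the Jaynes, Onicescu and Stotland measures of information of the occupation probabilities of an arbitrary $A$-nucleon state. They involve two quantities: a wound parameter $\kappa$, obtained from the short-range hole in the pair density, and the largest mean number $\eta$ of nucleons within the range of the hole. The Jaynes entropy exceeds its independent particle value by at least $\kappa\,[2\ln(1/\eta)-12]$. The depletion of the Fermi sea is at least $\kappa\,[1-O(\sqrt\eta)]$. The constants do not depend on $A$, and the leading coefficients are shown to be optimal. For hard cores a strengthened Pauli principle is obtained, which holds at every density. It implies that a core of radius $0.5$~fm depletes symmetric nuclear matter at saturation by more than $5\%$, whatever the rest of the interaction.
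\end{abstract}

\section{Introduction}

The occupation numbers $n_j$ of the natural orbitals of $A$ nucleons define a probability distribution $p_j=n_j/A$. Its Shannon entropy
\begin{equation}
S_J=-\sum_j p_j\ln p_j
\end{equation}
is known as the Jaynes entropy. The Pauli principle $n_j\le1$ gives $S_J\ge\ln A$. Equality holds only for a Slater determinant, i.e.\ in the independent particle model (IPM); see e.g.\ \cite{CLR}.

Chatzisavvas and Panos \cite{CP} evaluated this entropy and two other measures, due to Onicescu and to Stotland, for nuclei with $4\le A\le40$. They used proton probabilities summed over shells, taken from a Jastrow model. They found that the measures grow with $Z$ and that short-range correlations (SRC) raise them above the IPM values. Entropies generated by SRC were later related to the tail of the momentum distribution \cite{Bulgac} and to nuclear contacts \cite{Pazy}. In \cite{Gu} a hole-space entropy was related to the depletion number within coupled-cluster theory. It is also classical that the depletion equals the wound integral in the lowest order of Brueckner theory \cite{Brandow}. These relations rest on a model or on a truncated expansion.

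The closest rigorous results are the correlation inequalities of Bach \cite{Bach}, of Graf and Solovej \cite{GS} and of Christiansen \cite{Chr}. They control the deviation of the two-body density matrix from its Hartree--Fock form by means of $\gamma(1-\gamma)$, where $\gamma$ is the one-body density matrix. Applied to a correlation hole, they lose a large constant or a factor $A$ (Section 4.3). They also cannot detect the logarithm in $S_J$, which depends on how the depleted weight is spread over the orbitals.

Our purpose is to determine the smallest information content that a correlation hole allows. Let $x$ stand for position, spin and isospin. Let $\rho(x)=\gamma(x,x)$ be the density and $\rho_2(x,y)$ the pair density, normalized to $A$ and $A(A-1)$ respectively. The pair density of Hartree--Fock form is
\[
w(x,y)=\rho(x)\rho(y)-|\gamma(x,y)|^2 .
\]
Fix any range $R>0$. Let $\chi(x,y)$ be $1$ if the two positions are closer than $R$, and $0$ otherwise. With $z_+=\max(z,0)$ we define
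\begin{equation}\label{def}
K=A\kappa=\iint\chi\,\big(\sqrt w-\sqrt{\rho_2}\big)_+^2\,dx\,dy,\qquad
\eta=\sup_x\int\chi(x,y)\rho(y)\,dy .
\end{equation}
If $\rho_2=(1-\omega)^2w$ with $0\le\omega\le\chi$, then $K=\iint\omega^2w$ is the usual wound integral. Definition (\ref{def}) needs no such ansatz. We prove that every state satisfies
\[
S_J\ge\ln A+\kappa\Big(2\ln\frac1\eta-12\Big),\qquad
\text{depletion per nucleon}\ \ge\frac{\kappa}{1+19\eta+\sqrt{3\eta+9\eta^2}},
\]
together with corresponding bounds for the other two measures. Jastrow states attain both bounds to leading order as $\eta\to0$.

Section 2 reduces the Onicescu and Stotland measures to a single quantity. Section 3 derives constraints on the occupation numbers, including the Pauli principle for hard cores. Section 4 gives the bounds on the entropies, proves their optimality and applies them to nuclei. Section 5 summarizes the results.

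\section{Measures of information}

We take $A\ge2$ and treat each natural orbital separately, with no summation over shells. Put
\begin{equation}
X=\sum_jn_j(1-n_j),\qquad Y=-\sum_jn_j\ln n_j,
\end{equation}
and let the depletion $D$ be $A$ minus the sum of the $A$ largest $n_j$. No choice of $A$ orbitals as the Fermi sea leaves fewer than $D$ nucleons outside it. From $-\ln n\ge1-n$ and $n^2\ge2n-1$ we have
\begin{equation}\label{XYD}
X\le Y,\qquad X\le2D .
\end{equation}
The Jaynes entropy and Onicescu's measure \cite{Oni}, $S_E=1/\sum_jp_j^2$, are
\begin{equation}\label{SJSE}
S_J=\ln A+\frac YA,\qquad \frac A{S_E}=1-\frac XA .
\end{equation}
Jensen's inequality gives $S_J\ge\ln S_E$.

For $k$ orbitals, Stotland's measure \cite{Sto} is $S_F=\sum_{i=2}^k1/i+F$, where
\[
F=-\sum_r c_r\,p_r\ln p_r,\qquad c_r=\prod_{r'\ne r}\frac{p_r}{p_r-p_{r'}}
\]
is the subentropy \cite{JRW}. Only $F$ depends on the state. It has the known representation (cf.\ \cite{JM})
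\begin{equation}\label{Fint}
F=\int_0^\infty\Big[\frac1{1+s}-\prod_j\frac1{1+sp_j}\Big]\frac{ds}{s^2}.
\end{equation}
Indeed, for distinct $p_r$ the product equals $\sum_rc_r/(1+sp_r)$, with $\sum c_r=\sum c_rp_r=1$. The integrand is then $(1+s)^{-1}-\sum_rc_rp_r^2/(1+sp_r)$, which integrates to $F$. Formula (\ref{Fint}) extends $F$ to coinciding probabilities and to infinitely many orbitals. In particular, the divergence reported in \cite{CP} for $^{40}$Ca is a removable singularity.

Let $F_{\rm IPM}$ be the value for $A$ probabilities equal to $1/A$. Then
\begin{equation}\label{FX}
\frac{X}{2A(A+2)}\le F-F_{\rm IPM}\le\frac X{2A(A-1)} .
\end{equation}
(Comparisons of subentropy with linear entropy for general density matrices are studied in \cite{ZZM}.) To prove (\ref{FX}), put $s=At$ in (\ref{Fint}):
\[
F-F_{\rm IPM}=\frac1A\int_0^\infty\frac{1-e^{-z(t)}}{(1+t)^A}\frac{dt}{t^2},\qquad
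z(t)=\sum_j\big[\ln(1+tn_j)-n_j\ln(1+t)\big].
\]
As a function of $n_j$, each bracket vanishes at $0$ and $1$ and has second derivative between $-t^2$ and $-t^2/(1+t)^2$. Hence
\[
z_0:=\frac{Xt^2}{2(1+t)^2}\le z\le\frac{Xt^2}2 .
\]
The upper bound follows from $1-e^{-z}\le z$. From $1-e^{-z}\ge z_0-z_0^2/2$ we get
\[
F-F_{\rm IPM}\ge\frac X{2A(A+1)}\Big[1-\frac X{2(A+2)(A+3)}\Big].
\]
Since $X\le A$, the bracket is at least $(A+1)/(A+2)$, which gives the lower bound.

It is therefore enough to bound $X$ and $Y$ from below.

\section{Fractional occupation probabilities and the correlation hole}

\subsection{Preliminaries}

Let $\Psi$ be a normalized antisymmetric state and $\av O=\av{\Psi,O\Psi}$. The natural orbitals $\phi_j$ form a complete orthonormal set, those with $n_j=0$ included. The field operator is $\psi(x)=\sum_j\phi_j(x)a_j$, so that
\[
\av{a_j^\dagger a_k}=n_j\delta_{jk},\qquad \rho(x)=\|\psi(x)\Psi\|^2,\qquad
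\rho_2(x,y)=\|\psi(y)\psi(x)\Psi\|^2 .
\]
The arguments below apply equally in a periodic box and, by purification, to mixed states. We write
\[
d_{jk}(x,y)=\phi_j(x)\phi_k(y)-\phi_k(x)\phi_j(y),\qquad w=\tfrac12\sum_{j,k}n_jn_k|d_{jk}|^2 .
\]

The operator $\sum_j\alpha_ja_j$ and its adjoint have norm at most $(\sum|\alpha_j|^2)^{1/2}$. By Gram--Schmidt, the squared norm of a product of two such annihilation operators is at most the Gram determinant of their coefficient vectors. Thus
\begin{equation}\label{c}
c(x)=\sum_j\sqrt{n_j}\,\phi_j(x)a_j\quad\text{obeys}\quad
\|c(x)\|^2\le\rho(x),\quad\|c(y)c(x)\|^2\le w(x,y).
\end{equation}
If a vector-valued function $\xi(x)$ is supported in a ball of radius $R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ball}
\sum_jn_j\Big\|\int\overline{\phi_j(x)}\,\xi(x)\,dx\Big\|^2\le\eta\int\|\xi(x)\|^2dx .
\end{equation}

The use of anticommutators of cubic operators goes back to Bell \cite{Bell}. The first identity in the next lemma is taken from \cite{Chr}, and we include its short proof.

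\begin{lemma}\label{L1}
Let $b_{k;lm}=-b_{k;ml}$ be square summable. Put
\[
B_k=\tfrac12\sum_{l,m}\overline{b_{k;lm}}\,a_ma_l,\quad
C_{kl}=\sum_m\overline{b_{k;lm}}\,a_m,\quad
E_l=\sum_kC_{kl}^\dagger a_k,\quad G_{lm}=\sum_kb_{k;lm}a_k .
\]
Then $O=\sum_ka_k^\dagger B_k$ satisfies
\begin{align}
\{O,O^\dagger\}&=\sum_kB_k^\dagger B_k+\sum_lE_l^\dagger E_l-\tfrac12\sum_{l,m}G_{lm}^\dagger G_{lm}\label{formA}\\
&=\sum_kB_k^\dagger B_k+\tfrac12\sum_{l,m}G_{lm}^\dagger G_{lm}
-\sum_{l,k,k'}a_k^\dagger C_{k'l}^\dagger C_{kl}a_{k'} .\label{formB}
\end{align}
\end{lemma}

\begin{proof}
The anticommutation relations give
\[
\{O,O^\dagger\}=\sum_kB_k^\dagger B_k+\sum_{k,k'}a_k^\dagger[B_k,B_{k'}^\dagger]a_{k'} .
\]
From $[B_k,a_l^\dagger]=C_{kl}$ we obtain $[B_k,B_{k'}^\dagger]=\frac12\sum_l(C_{kl}C_{k'l}^\dagger-C_{k'l}^\dagger C_{kl})$. Also $\sum_l\{C_{kl},C_{k'l}^\dagger\}=\sum_{l,m}\overline{b_{k;lm}}b_{k';lm}$. Eliminating one or the other ordering gives (\ref{formA}) and (\ref{formB}) for finite sums. At fixed particle number all terms are continuous in $b\in\ell^2$, so the general case follows.
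\end{proof}

By Parseval's identity, the index $k$ or the pair $(l,m)$ may be replaced by continuous coordinates.

\subsection{The Pauli principle for hard cores}

Let $u(x,y)$ be symmetric with $0\le u\le\chi$, and let $g_k$ be real and square summable. For an orbital $f$ define $a^\dagger(f)=\int f\psi^\dagger$, $d_k(x,y)=f(x)\phi_k(y)-\phi_k(x)f(y)$, and
\[
H(f)=\sum_ka_k^\dagger B_k(f),\qquad
B_k(f)=g_k\iint u(x,y)\,\overline{f(x)\phi_k(y)}\,\psi(y)\psi(x)\,dx\,dy .
\]

\begin{lemma}\label{L2}
The operator $H=H(f)$ satisfies
\begin{align}
\av{\{H,a^\dagger(f)\}}&=\tfrac12\sum_kg_kn_k\iint u|d_k|^2,\label{H1}\\
\av{\{H,H^\dagger\}}&\le\sum_k\|B_k(f)\Psi\|^2+\tfrac12\sum_kg_k^2(n_k+2\eta)\iint u^2|d_k|^2 .\label{H2}
\end{align}
\end{lemma}

\begin{proof}
In Lemma \ref{L1} we have $b_k(x,y)=g_k\,u\,d_k$. Then
\[
\{H,a^\dagger(f)\}=\sum_kg_k\iint f(x)\,u\,\overline{d_k}\;a_k^\dagger\psi(y)\,dx\,dy .
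\]
Relation (\ref{H1}) follows from $\av{a_k^\dagger\psi(y)}=n_k\phi_k(y)$ and the antisymmetry of $d_k$.

For (\ref{H2}) we use (\ref{formB}). Here $G(x,y)=u\,G_0(x,y)$ with $G_0=\sum_kg_kd_ka_k$, and
\[
\|G_0\Psi\|^2=\sum_kg_k^2n_k|d_k|^2,\qquad\|G_0\|^2\le\sum_kg_k^2|d_k|^2 .
\]
The second term of (\ref{formB}) gives the part of (\ref{H2}) proportional to $n_k$. The expectation of the last sum in (\ref{formB}) is
\[
\iiint u(x,y)u(x,y')\,\big\langle\psi(y')G_0(x,y)\Psi,\ \psi(y)G_0(x,y')\Psi\big\rangle\,dx\,dy\,dy' .
\]
Since $\psi$ anticommutes with $G_0$, we have $\|\psi(y')G_0\Psi\|\le\|G_0\|\sqrt{\rho(y')}$. The modulus of the integral is therefore at most
\[
\int dx\Big(\int u\,\|G_0(x,y)\|\sqrt{\rho(y)}\,dy\Big)^2\le\eta\iint u^2\|G_0\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T1}
Suppose that $\Psi$ vanishes whenever two nucleons are closer than $R$. Then, for every orbital $f$,
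\begin{equation}\label{pauli}
\av{f,(1-\gamma)f}\ \ge\ \frac12\sum_k\frac{n_k^2}{n_k+2\eta}\iint\chi\,\big|f(x)\phi_k(y)-\phi_k(x)f(y)\big|^2dx\,dy .
\end{equation}
\end{theorem}

\begin{proof}
Take $u=\chi$. The hard core gives $B_k(f)\Psi=0$, and hence $H\Psi=0$. Therefore
\[
0\le\|(a^\dagger(f)-H^\dagger)\Psi\|^2=\av{f,(1-\gamma)f}-2\av{\{H,a^\dagger(f)\}}+\av{\{H,H^\dagger\}} .
\]
Insert Lemma \ref{L2} with $g_k=n_k/(n_k+2\eta)$.
\end{proof}

A familiar lattice counterpart of (\ref{pauli}) is the reduced weight of the lower Hubbard band at infinite repulsion \cite{HL}.

\subsection{General states}

We now drop the hard-core assumption and choose
\[
u=\chi\,\big(1-\sqrt{\rho_2/w}\big)_+ ,
\]
with $u=0$ where $w=0$. Then
\begin{equation}\label{uK}
\iint u\,(w-\sqrt{w\rho_2})=\iint u^2w=K,\qquad\iint u^2\rho_2\le K .
\end{equation}
Put $v_{jk}=\frac12\iint u|d_{jk}|^2$. We have $\sum_{j,k}n_jn_kv_{jk}=\iint uw$. Also $v_{jk}\le2\iint\chi|\phi_j(x)|^2|\phi_k(y)|^2$, so that
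\begin{equation}\label{vsum}
\sum_kn_kv_{jk}\le2\eta .
\end{equation}
Let $\alpha,\beta>0$ with $\alpha+\beta\le2$. On $[0,1]$ we have $n^\alpha m^\beta\ge1-(1-n^\alpha)-(1-m^\beta)$ and $n^\alpha+n^\beta\ge2n$. With (\ref{vsum}) this gives
\begin{equation}\label{weights}
\sum_{j,k}n_j^{1+\alpha}n_k^{1+\beta}v_{jk}\ge\iint uw-4\eta X .
\end{equation}
We abbreviate
\[
M=(K-4\eta X)_+,\qquad X_h=\sum_jn_j^2(1-n_j).
\]
The next lemma shows that the nearly filled orbitals must lose weight.

\begin{lemma}\label{L3}
$M^2\le(1+3\eta)\,K\,X_h$.
\end{lemma}

\begin{proof}
Take $g_k=n_k^{3/2}$, $H_j=H(\phi_j)$ and $h_j^2=\av{\{H_j,H_j^\dagger\}}$. Parseval's identity in $k$, followed by (\ref{ball}) and (\ref{uK}), gives
\[
\sum_{j,k}n_j\|B_k(\phi_j)\Psi\|^2\le\int dy\sum_jn_j\Big\|\int\overline{\phi_j(x)}\,u\,\psi(y)\psi(x)\Psi\,dx\Big\|^2\le\eta K .
\]
Since $g_k^2\le n_k\le1$, (\ref{H2}) then yields $\sum_jn_jh_j^2\le(1+3\eta)K$.

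By (\ref{H1}) and (\ref{weights}) with $\alpha=\frac12$, $\beta=\frac32$,
\[
\sum_jn_j^{3/2}\av{\{H_j,a_j^\dagger\}}\ge\iint uw-4\eta X .
\]
Put $\tilde c(x)=\sum_jn_j^{3/2}\phi_j(x)a_j$. Then $\|\tilde c(y)\tilde c(x)\|^2\le\frac12\sum n_j^3n_k^3|d_{jk}|^2\le w$, and so
\[
\Big|\sum_jn_j^{3/2}\av{a_j^\dagger H_j}\Big|=\Big|\iint u\,\av{\tilde c(y)\tilde c(x)\Psi,\psi(y)\psi(x)\Psi}\Big|\le\iint u\sqrt{w\rho_2}.
\]
Subtracting and using (\ref{uK}),
\[
M\le\sum_jn_j^{3/2}|\av{H_ja_j^\dagger}|\le\sum_jn_j\sqrt{1-n_j}\,\sqrt{n_j}\,h_j\le\sqrt{X_h(1+3\eta)K}.\qedhere
\]
\end{proof}

The following lemma locates the lost weight. The bound on each individual $t_j$ is the source of the logarithm in $S_J$.

\begin{lemma}\label{L4}
There are numbers $t_j\ge0$ such that
\begin{gather}
M\le\sum_j\sqrt{n_j(1-n_j)}\;t_j,\label{T0}\\
\sum_jt_j^2\le(1+2\eta)K,\qquad\sum_jn_jt_j^2\le3\eta K,\qquad t_j^2\le5\eta^2 .\label{Tb}
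\end{gather}
\end{lemma}

\begin{proof}
Define
\[
T_j=\int\psi^\dagger(y)B_j(y)\,dy,\qquad B_j(y)=\int\overline{\phi_j(x)}\,u(x,y)\,c(y)c(x)\,dx,
\]
and $t_j^2=\av{\{T_j,T_j^\dagger\}}=\|T_j\Psi\|^2+\|T_j^\dagger\Psi\|^2$.

\emph{The sums in (\ref{Tb}).} We apply (\ref{formA}) with $k$ replaced by $y$ and discard the negative term:
\begin{equation}\label{tj}
t_j^2\le\int\|B_j(y)\Psi\|^2dy+\sum_l\|E_{jl}\Psi\|^2 .
\end{equation}
Here $E_{jl}=\iint\phi_j(x)\,u\,e_l(x,y)\,\psi(y)\,dx\,dy$, with
\[
e_l(x,y)=\sum_m\sqrt{n_ln_m}\;\overline{d_{lm}}\,a_m^\dagger
=\sqrt{n_l}\,\big[\overline{\phi_l(x)}c^\dagger(y)-\overline{\phi_l(y)}c^\dagger(x)\big].
\]
Note that $\sum_l\|e_l\|^2\le2w$. By Parseval's identity and (\ref{c}), the first term of (\ref{tj}) has sum over $j$ at most $\iint u^2w=K$. By (\ref{ball}), its sum with weights $n_j$ is at most $\eta K$. For the second term, the Parseval and Minkowski inequalities give
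\begin{align*}
\sum_{j,l}\|E_{jl}\Psi\|^2&=\int dx\sum_l\Big\|\int u\,e_l\,\psi(y)\Psi\,dy\Big\|^2\\
&\le\int dx\Big(\int u\sqrt{2w\rho(y)}\,dy\Big)^2\le2\eta K .
\end{align*}
Since $n_j\le1$, both sums in (\ref{Tb}) are bounded as claimed.

\emph{The bound on each $t_j$.} Put
\[
I_j=\int dy\,\rho(y)\Big(\int\chi\,|\phi_j(x)|\sqrt{\rho(x)}\,dx\Big)^2\le\eta\iint\chi\,\rho(y)|\phi_j(x)|^2\le\eta^2 .
\]
The first term of (\ref{tj}) is at most $I_j$. Write $E_{jl}=E'_{jl}-E''_{jl}$ according to the two terms of $e_l$. Using $n_l\le1$ and Parseval's identity in $l$, we find
\begin{align*}
\sum_l\|E'_{jl}\Psi\|^2&\le\int dx\,|\phi_j(x)|^2\Big\|\int u\,c^\dagger(y)\psi(y)\Psi\,dy\Big\|^2\le\eta^2,\\
\sum_l\|E''_{jl}\Psi\|^2&\le\int dy\,\Big\|\int u\,\phi_j(x)\,c^\dagger(x)\,dx\;\psi(y)\Psi\Big\|^2\le I_j\le\eta^2 .
\end{align*}
Thus $t_j^2\le\eta^2+(2\eta)^2$.

\emph{Inequality (\ref{T0}).} We have $[c(y)c(x),a_j^\dagger]=\sqrt{n_j}\,[\phi_j(x)c(y)-\phi_j(y)c(x)]$ and $\av{\psi^\dagger(y)c(x)}=\sum_kn_k^{3/2}\phi_k(x)\overline{\phi_k(y)}$. Hence, by (\ref{weights}) with $\alpha=\beta=\frac12$,
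\[
\sum_jn_j\av{\{T_j,a_j^\dagger\}}=\sum_{j,k}(n_jn_k)^{3/2}v_{jk}\ge\iint uw-4\eta X .
\]
Completeness of the $\phi_j$ and (\ref{c}) give
\[
\Big|\sum_j\av{a_j^\dagger T_j}\Big|=\Big|\iint u\,\av{\psi(y)\psi(x)\Psi,c(y)c(x)\Psi}\Big|\le\iint u\sqrt{w\rho_2}.
\]
Subtracting, with the splitting into weights $n_j$ and $1-n_j$ used in \cite{Chr}, we obtain
\[
M\le\sum_j\big|n_j\av{T_ja_j^\dagger}-(1-n_j)\av{a_j^\dagger T_j}\big| .
\]
Each term is at most
\[
n_j\sqrt{1-n_j}\,\|T_j^\dagger\Psi\|+(1-n_j)\sqrt{n_j}\,\|T_j\Psi\|\le\sqrt{n_j(1-n_j)}\,t_j .\qedhere
\]
\end{proof}

\section{Bounds on the information entropies and discussion}

\subsection{Lower bounds}

\begin{theorem}\label{T2}
Let $\Delta=1+19\eta+\sqrt{3\eta+9\eta^2}$. For every $A$-nucleon state and every $R>0$,
\begin{equation}\label{main1}
\frac DA\ge\frac\kappa\Delta,\qquad
S_E\ge\frac A{1-2\kappa/\Delta},\qquad
F-F_{\rm IPM}\ge\frac\kappa{(A+2)\Delta},
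\end{equation}
and
\begin{equation}\label{main2}
S_J\ge\ln A+\kappa\Big(2\ln\frac1\eta-12\Big).
\end{equation}
If $L=\ln\big(1/(20\eta^2)\big)\ge2$, one also has
\begin{equation}\label{main3}
S_J\ge\ln A+\kappa L\,(1-32\eta L).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $K>0$. For $0<\varepsilon<1$ put $q(n)=1-(1-\varepsilon)n$. Convexity gives $1/q(n)\le1+n(1/\varepsilon-1)$ on $[0,1]$. The Cauchy--Schwarz inequality in (\ref{T0}), together with (\ref{Tb}), yields
\[
M^2\le\sum_jn_j(1-n_j)q(n_j)\ \sum_j\frac{t_j^2}{q(n_j)}
\le\big[X-(1-\varepsilon)X_h\big]\Big(1+\frac{3\eta}\varepsilon\Big)K .
\]
Combining this with Lemma \ref{L3},
\[
X\ge\frac{M^2}K\Big[\frac\varepsilon{\varepsilon+3\eta}+\frac{1-\varepsilon}{1+3\eta}\Big].
\]
For $\varepsilon=\sqrt{3\eta+9\eta^2}-3\eta$ the bracket equals $2/(1+3\eta+\sqrt{3\eta+9\eta^2})$. Since $M^2/K\ge K-8\eta X$, we arrive at
\begin{equation}\label{XK}
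X\ge\frac{2K}\Delta .
\end{equation}
Now (\ref{main1}) follows from (\ref{XYD}), (\ref{SJSE}) and (\ref{FX}).

For the Jaynes entropy let $\theta=20\eta^2=e^{-L}\le e^{-2}$, so that $t_j\le\sqrt\theta/2$. We claim that, for $0\le n\le1$ and $0\le t\le\sqrt\theta/2$,
\begin{equation}\label{point}
2L\sqrt{n(1-n)}\;t\le-n\ln n+Lt^2+e^2L^2nt^2 .
\end{equation}
There are three cases.
\begin{itemize}
\item If $n\le\theta$, the left side is at most $Ln+Lt^2$, and $Ln\le-n\ln n$.
\item If $\theta<n\le e^{-2}$, we use that $\sqrt n\ln(1/n)$ increases on $(0,e^{-2}]$. This gives $-n\ln n\ge\sqrt{n\theta}\,L\ge2L\sqrt n\,t$.
\item If $n>e^{-2}$, the left side is at most $n(1-n)+L^2t^2\le-n\ln n+e^2L^2nt^2$.
\end{itemize}
Summing (\ref{point}) over the orbitals and using Lemma \ref{L4},
\[
2L(K-4\eta X)\le Y+L(1+2\eta)K+3e^2L^2\eta K .
\]
If $Y\ge LK$, then (\ref{main3}) holds. Otherwise $X\le Y<LK$, and
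\[
Y\ge LK\big[1-2\eta-(3e^2+8)\eta L\big]\ge LK(1-32\eta L),
\]
because $L\ge2$ and $3e^2+9<32$. This proves (\ref{main3}).

For $L\ge9$ we have $32\eta L^2=(32/\sqrt{20})L^2e^{-L/2}<9$, so $Y\ge K(L-9)$. For $L<9$ the same inequality is trivial. Since $\ln20<3$, (\ref{main2}) follows.
\end{proof}

\subsection{Optimality}

Let $\Phi$ be a Slater determinant of $A$ smooth orbitals with compact support inside a cube $\Lambda$. Let $P$ project on these orbitals, let $Q=1-P$, and let $w_0$ be the pair density of $\Phi$. We assume that $w_0$ does not vanish identically at coinciding positions. This is so, for example, if the proton and neutron densities overlap.

Let $\omega\not\equiv0$ be a smooth even function supported in the unit ball, with $0\le\omega\le1$. Consider the Jastrow states
\[
\Psi_R=\frac{J\Phi}{\|J\Phi\|},\qquad J=\prod_{i<j}(1-\omega_{ij}),\qquad
\omega_{ij}=\omega\Big(\frac{\mathbf r_i-\mathbf r_j}R\Big).
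\]

\begin{theorem}\label{T3}
For fixed $\Phi$ and $\omega$, as $R\to0$, the states $\Psi_R$ have $\eta\to0$, $\kappa>0$ and
\[
\frac DA=\kappa\,(1+o(1)),\qquad1-\frac A{S_E}=2\kappa\,(1+o(1)),\qquad
S_J=\ln A+\kappa\Big(2\ln\frac1\eta+O(1)\Big).
\]
\end{theorem}

\begin{proof}
The constants in this proof depend on $\Phi$ and $\omega$. The function $\Phi$ is bounded with compact support, and $0\le1-J\le\sum_{i<j}\omega_{ij}$. Hence $\|J\Phi\|^2=1+O(R^3)$ and, uniformly,
\begin{gather*}
\gamma(x,y)=P(x,y)+O(R^3),\qquad w=w_0+O(R^3),\\
\rho_2\le(1-\omega_{12})^2w_0\,(1+O(R^3)).
\end{gather*}
Both $\eta$ and $K_0=\iint\omega_{12}^2w_0$ are of exact order $R^3$. Moreover $\sqrt w-\sqrt{\rho_2}\ge\omega_{12}\sqrt{w_0}-O(R^{3/2})$, and the part of $\Lambda\times\Lambda$ where $\chi=1$ has measure $O(R^3)$. Therefore
\begin{equation}\label{KK0}
\sqrt K\ge\sqrt{K_0}-O(R^3).
\end{equation}

Let $D_P=\tr Q\gamma=A\|Q_1\Psi_R\|^2$, where $Q_1$ acts on the first nucleon. Write $J=J_1J'$, where $J_1=\prod_{j>1}(1-\omega_{1j})$. Since $J'$ does not involve the first nucleon, $Q_1J'\Phi=0$. Thus
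\begin{equation}\label{Q1}
Q_1J\Phi=Q_1(J_1-1)J'\Phi,\qquad|(J_1-1)J'|\le\sum_{j>1}\omega_{1j} .
\end{equation}
The cross terms $\omega_{1j}\omega_{1k}$, $j\ne k$, contribute $O(R^6)$ to the squared norm, so $D_P\le K_0+O(R^6)$. With (\ref{XK}), (\ref{XYD}) and (\ref{KK0}) we get
\[
\frac K\Delta\le\frac X2\le D\le D_P\le K_0+O(R^6)\le K\,(1+O(R^{3/2})).
\]
This proves the first two assertions and shows that $K=K_0(1+o(1))$.

For the third we use two standard facts \cite{Wehrl}. The quantity $-\tr\gamma\ln\gamma$ does not decrease when $\gamma$ is replaced by $P\gamma P+Q\gamma Q$. For positive operators $\Gamma,\sigma$, Klein's inequality gives $-\tr\Gamma\ln\Gamma\le-\tr\Gamma\ln\sigma+\tr\sigma$.

The block $P\gamma P$ contributes at most $A-\tr P\gamma=D_P$, since $-n\ln n\le1-n$. For $\Gamma=Q\gamma Q$ we take $\sigma=R^6\exp(R^2\nabla^2)$, with Dirichlet conditions on $\Lambda$. Then $\tr\sigma=O(R^3)$. The projection $Q$ is bounded on $H_0^1(\Lambda)$, and $\|\nabla_1[(J_1-1)J'\Phi]\|^2=O(R)$. So (\ref{Q1}) gives $\tr(-\nabla^2\Gamma)=O(R)$. Altogether,
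\[
Y\le6D_P\ln\frac1R+O(R^3)=K\Big(2\ln\frac1\eta+O(1)\Big).
\]
The reverse inequality is (\ref{main2}).
\end{proof}

Thus the leading coefficients for $D$, $S_E$ and $S_J$ are optimal for every $A\ge2$. By (\ref{FX}), the bound for $F$ is optimal up to the factor $(A+2)/(A-1)$. Joining well separated copies of $\Psi_R$ leaves $\eta$, $\kappa$, $X/A$ and $Y/A$ unchanged. No improvement is therefore possible when $A\to\infty$ is taken first, and in that limit the coefficient for $F$ is optimal as well.

The same states show that the right side of (\ref{pauli}) cannot be multiplied by a constant larger than $1$. Choose $\omega=1$ on the ball of radius $1-\varepsilon$. Then $\Psi_R$ has a hard core of radius $(1-\varepsilon)R$, whose indicator we call $\chi'$. Sum (\ref{pauli}) over the $A$ most occupied orbitals, whose occupations tend to $1$. The left side is $D=K_0(1+o(1))$. By (\ref{vsum}) with $u=\chi'$, the right side is at least
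\[
(1-o(1))\Big(\iint\chi'w-4\eta D\Big)\ge(1-\varepsilon)^3K_0\,(1-o(1)),
\]
and $\varepsilon$ is arbitrary.

\subsection{Nuclei and nuclear matter}

In a nucleus with definite $Z$, the matrix $\gamma$ does not connect protons with neutrons. The triangle inequality in (\ref{def}) then gives
\begin{equation}
K\ge\Big(\sqrt W-\sqrt{\textstyle\iint\chi\rho_2}\Big)_+^2,\qquad
W=\iint\chi w\ge2\iint_{|\mathbf r-\mathbf r'|<R}\rho_p(\mathbf r)\rho_n(\mathbf r')\,d\mathbf r\,d\mathbf r' .
\end{equation}
So only the proton and neutron densities and the number of close pairs are needed. For a hard core of radius $R$ one has $K=W$.

Consider any family of nuclei with bounded density, with $W/A$ bounded below, and with $\iint\chi\rho_2$ at most a fixed fraction of $W$ smaller than one. Theorem \ref{T2} and $S_J\ge\ln S_E$ give
\[
S_J\ge\ln A+b,\qquad D\ge b'A,
\]
with $b,b'>0$ independent of $A$. Growth of the depletion number at least linear in $A$, seen in the calculations of \cite{Gu}, is thus unavoidable under these conditions. If protons and neutrons have the same occupation numbers, $S_J-\ln A$ and $S_E/A$ coincide with the corresponding proton quantities, with $Z$ in place of $A$.

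Next take symmetric nuclear matter of density $\rho_0$ with a hard core of radius $R$, in a periodic box of side larger than $2R$. We assume that $\gamma$ is translation invariant and proportional to the identity in spin and isospin. The natural orbitals are plane waves, and $\eta=\frac{4\pi}3R^3\rho_0$. Keeping in (\ref{pauli}) the three spin--isospin species different from that of $f=\phi_j$, we obtain
\begin{equation}\label{matter}
1-n_j\ge\frac{3\eta}{4A}\sum_k\frac{n_k^2}{n_k+2\eta}\qquad\text{for every }j .
\end{equation}
Let $\mu=3\eta/(4+8\eta)$. Then $\max_jn_j\le1-\mu A/S_E$, while $A/S_E=\sum n_k^2/A\le\max_jn_j$. Hence, at every density,
\begin{equation}
S_E\ge(1+\mu)A,\qquad S_J\ge\ln A+\ln(1+\mu).
\end{equation}
Now put $\delta=D/A\ge1-\max_jn_j$. Restrict the sum in (\ref{matter}) to the $A$ largest occupations and use the convexity of $n^2/(n+2\eta)$. This gives
\begin{equation}\label{delta}
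\delta\ge\frac{3\eta}4\,\frac{(1-\delta)^2}{1-\delta+2\eta}.
\end{equation}
For $\rho_0=0.16$~fm$^{-3}$ and $R=0.5$~fm one has $\eta\simeq0.0838$. The right side of (\ref{delta}) decreases with $\delta$ and exceeds $0.0506$ at $\delta=0.05$. Therefore
\[
D>0.05\,A,\qquad S_E>1.053\,A,\qquad S_J>\ln A+0.052 .
\]
No property of the interaction outside the core has been used.

These bounds can be compared with the earlier inequalities. Let $\gamma_2^T$ be the two-body density matrix minus its Hartree--Fock form. Bach's theorem, in the form quoted in \cite{Chr}, states that for every projection $\Pi$
\[
\tr(\Pi\otimes\Pi)\gamma_2^T\ge-7.554\,\tr(\Pi\gamma)\sqrt{\tr\Pi\gamma(1-\gamma)} .
\]
Take for $\Pi$ a ball of diameter $R$ in the matter just considered, and use $w=\rho(x)\rho(y)$ for unlike species. One finds $X/A\ge0.0012\,\eta$. By contrast, (\ref{XK}) with $\kappa\ge3\eta/4$ gives $X/A\ge1.5\,\eta/\Delta$. Christiansen's estimate is $\|\gamma_2^T\|_{\rm HS}^2\le5AX$. Tested against the hole, it bounds $X$ below by a quantity of order $K/A$ only.

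The limits of the results should also be noted. The logarithmic bound (\ref{main2}) is informative only for $\eta<e^{-6}$. At nuclear densities one should use (\ref{main1}) or (\ref{pauli}), together with $S_J\ge\ln S_E$. The number $12$ and the corrections in $\Delta$ are not claimed to be optimal. Finally, we obtain a lower bound on $S_J$ that grows with $A$. This does not prove that the entropy itself increases from each nucleus to the next.

\section{Conclusions}

The increase of information content caused by SRC, observed in \cite{CP} for a model of light nuclei, has been turned into a set of inequalities for the occupation probabilities of the natural orbitals. They hold for every state and every mass number. To leading order in $\eta$, a correlation hole with wound parameter $\kappa$ depletes the Fermi sea by at least the fraction $\kappa$. It raises the Jaynes entropy by at least $2\kappa\ln(1/\eta)$, the Onicescu measure by at least the fraction $2\kappa$, and the Stotland measure by at least $\kappa/(A+2)$. Jastrow states attain these values, the last one for large $A$. For hard cores, inequality (\ref{pauli}) constrains each occupation number separately and remains effective at nuclear saturation density.

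\end{document}
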